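\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\def\f{\varphi}
\def\s{\sigma}
\def\aut#1{\mathrm{Aut}(#1)}
\def\out#1{\mathrm{Out}(#1)}
\def\inn#1{\mathrm{Inn}(#1)}
\def\str#1{\langle#1\rangle}
\def\inv{^{-1}}
\def\sle{\subseteq}
\def\cB{\mathscr B}
\def\cL{\mathscr L}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Completeness of outer automorphism groups]
{On completeness of outer automorphism groups of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Tolstykh's theorem that $\out F$ is complete
when $F$ is a free group of countably infinite rank.
\end{abstract}

\section*{Introduction}

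A group is {\it complete} if its center is trivial and each of its
automorphisms is inner. For the free group $F_n$ of finite rank,
completeness of $\aut{F_n}$ $(n \ge 2)$ goes back to Dyer and Formanek
\cite{DFo}, and that of $\out{F_n}$ $(n \ge 3)$ to Khramtsov \cite{Khr};
Bridson and Vogtmann \cite{BrdVo} later found a geometric proof. Free
groups $F$ of infinite rank were treated by Tolstykh. He established
completeness of $\aut F$ in \cite{To:Towers} and, for countably infinite
rank, completeness of $\out F$ in \cite{To:Out}. Our purpose is to give a
short proof of the last result.

We keep the general plan of \cite{To:Out}. An automorphism of $\out F$ is
shown to preserve the class of {\it extremal} involutions, those obtained
by inverting a single element of a basis. It is then adjusted by inner
automorphisms until it fixes the centralizer of one such involution, a
transposition of the basis, and hence the images of all finitary
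automorphisms. In \cite{To:Out} the first step requires a long case analysis
of products of conjugacy classes of involutions. The small index property
of $F$, due to Bryant and Evans \cite{BrEv}, enters there only at the end.

The simplification comes from letting the small index property supply a
topology for the whole argument. By a standard observation (see
\cite{Las}), the property makes every automorphism of $\out F$ a
homeomorphism, so we may use closures of conjugacy classes. Among the
classes of involutions that accumulate at the identity, the class of
extremal involutions is the only one lying in the closure of all of them
(Proposition~\ref{Closure}). We have not found this characterization in the
literature. It replaces the case analysis. Further, a direct computation in
the centralizer replaces the treatment of the transposition in
\cite[Lemma 3.1]{To:Out}.

Besides textbook facts on free groups and free products, we use two results,
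both of which are also used in \cite{To:Out}: the small index property, and
the normal form for involutions of $\aut F$ given by Dyer and Scott
\cite{DSc}. Everything else is proved here. In particular, we need neither a
classification of the involutions of $\out F$ nor any of the completeness
theorems mentioned above.

Section 1 sets up the topology and contains the facts we need about
$\aut F$. Section 2 determines the centralizer of an extremal involution and
characterizes the class of these involutions. In Section 3 we show, for $F$
of any infinite rank, that an automorphism of $\out F$ which is a
homeomorphism is inner, and we deduce the theorem. Countability is used only
in this last deduction. For uncountable rank, a case left open in
\cite{To:Out}, completeness is thus equivalent to continuity of all
automorphisms of $\out F$; we do not settle that question.

\section{Open subgroups}

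Throughout, $F$ is a free group of infinite rank, $\cB$ is a basis of $F$,
and $A$ is the abelianization of $F$. We put $\Gamma=\aut F$ and write
$\widehat\s$ for the element of $\out F$ induced by $\s \in \Gamma$.
Conjugation $w \mapsto awa\inv$ is denoted by $\tau_a$. Since
\begin{equation} \label{Tau}
\s \tau_a \s\inv=\tau_{\s(a)},
\end{equation}
$\s$ commutes with $\tau_a$ exactly when it fixes $a$. In particular,
$\Gamma$ is centerless. The centralizer in $F$ of a basis element $b$ is
$\str b$, and therefore
\begin{equation} \label{Two}
\text{an inner automorphism fixing two elements of a basis is trivial.}
\end{equation}

The pointwise stabilizers $\Gamma_{(V)}$ of finite sets $V \sle F$ form a
base at the identity for a group topology on $\Gamma$. It is enough to let
$V$ run over the finite subsets of any one basis. We give $\out F$ the
quotient topology, in which the subgroups $\widehat{\Gamma_{(V)}}$ form a
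base at the identity. Thus $\widehat\s$ lies in the closure $\overline S$ of
a set $S \sle \out F$ if and only if, on every finite set, $\s$ agrees with
some automorphism inducing an element of $S$.

The group $\out F$ is Hausdorff. Indeed, suppose that $\s$ agrees with an
inner automorphism on every finite subset of $\cB$. By \eqref{Two}, the same
inner automorphism serves for all subsets containing two chosen elements, so
$\s$ is inner.

By a {\it topological automorphism} we mean an automorphism which is a
homeomorphism. An element of $\Gamma$ is {\it finitary} if it moves only
finitely many elements of $\cB$. Part (i) of the next lemma is
\cite[Lemma 1.4]{BrEv}, and part (iii) is a topological version of the
description of $\inn F$ by sizes of conjugacy classes in
\cite{To:Smallness}.

\begin{Lem} \label{Open}
{\rm (i)} The finitary automorphisms are dense in $\Gamma$.

{\rm (ii)} $\Gamma$ has no proper open normal subgroup.

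{\rm (iii)} An element of $\Gamma$ is inner if and only if its centralizer
is open.
\end{Lem}

\begin{proof}
(i) Given $\s \in \Gamma$ and a finite $V \sle \cB$, choose a finite $W$
with $V \sle W \sle \cB$ and $\s(V) \sle \str W$. The free factor
$\str{\s(V)}$ of $F$ is a free factor of $\str W$, by the Kurosh subgroup
theorem. Hence some automorphism of $\str W$ agrees with $\s$ on $V$.
Extend it by the identity on $\cB \setminus W$.

(ii) An open normal subgroup contains some $\Gamma_{(V)}$ with $V \sle \cB$
finite. Every finitary automorphism can be conjugated into $\Gamma_{(V)}$ by
a permutation of $\cB$. So the subgroup is dense, and being open it is
closed.

(iii) The centralizer of $\tau_a$ is the stabilizer of $a$, which is open.
Conversely, let $\s$ commute with $\Gamma_{(V)}$, where $V \sle \cB$ is
finite, and take distinct $b,c \in \cB \setminus V$. The automorphism which
fixes $V \cup \{b\}$ pointwise and inverts the rest of $\cB$ must fix
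$\s(b)$. Hence $\s(b) \in \str{V,b}$, say
$$
\s(b)=w(b)=a_0 b^{k_1} a_1 \cdots b^{k_n} a_n,
$$
where $a_i \in \str V$, all $k_i \ne 0$, and $a_i \ne 1$ for $0<i<n$. For
every $\gamma \in \Gamma_{(V)}$ we have
$\s(\gamma(b))=\gamma(\s(b))=w(\gamma(b))$. In particular,
$$
\s(c)=w(c), \qquad \s(bv)=w(bv) \quad (v \in \str{\cB \setminus \{b\}}).
$$
So $n \ge 1$, as $\s(b) \ne \s(c)$, and $w(bc)=w(b)w(c)$. In the reduced
form of $w(b)w(c)$ all letters $b^{\pm1}$ precede all letters $c^{\pm1}$. No
cancellation occurs in $w(bc)$, and so $n=1$ and $k_1=1$. Now
$a_0bca_1=a_0ba_1a_0ca_1$ gives $a_1=a_0\inv$. Thus $\s$ agrees with
$\tau_{a_0}$ on all the elements $bv$, and these generate $F$.
\end{proof}

Burnside's classical argument now gives a special case of the theorem of
\cite{To:Towers}.

\begin{Cor} \label{AutF}
Every topological automorphism $\Delta$ of $\Gamma$ is inner.
\end{Cor}

\begin{proof}
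By Lemma \ref{Open} (iii), $\Delta$ preserves $\inn F$, so there is
$\alpha \in \Gamma$ with $\Delta(\tau_a)=\tau_{\alpha(a)}$ for all
$a \in F$. Applying $\Delta$ to \eqref{Tau}, we get
$\Delta(\s)\alpha=\alpha\s$ for all $\s \in \Gamma$.
\end{proof}

\section{Extremal involutions}

Fix $x \in \cB$ and put $M=\str{\cB \setminus \{x\}}$. We regard $\aut M$ as
a subgroup of $\Gamma$ by letting it fix $x$, and we denote its image in
$\out F$ by $H$. Let $\f$ be the automorphism which inverts $x$ and fixes
$M$ pointwise. The conjugates of $\f$ are the {\it extremal} involutions of
$\Gamma$. Let $f=\widehat\f$, and let $K$ and $Z(f)$ be the conjugacy class
and the centralizer of $f$ in $\out F$.

The algebraic content of the following lemma can be found in
\cite[Lemma 2.3]{To:Towers} and \cite[Lemma 2.6 (i)]{To:Out}. We read it off
from a free product decomposition.

\begin{Lem} \label{Centralizer}
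{\rm (i)} Let $\psi \in \Gamma$ be extremal. An involution in the coset
$\inn F\psi$ which fixes a nonidentity element of $F$ equals
$\tau_w \psi \tau_w\inv$ for some $w \in F$.

{\rm (ii)} The map $\s \mapsto \widehat\s$ is an isomorphism of topological
groups from $\str\f \times \aut M$ onto $Z(f)$. Thus $Z(f)=\str f \times H$,
and $H \cong \aut M$ is open in $Z(f)$.
\end{Lem}

\begin{proof}
The subgroup $E=\inn F \rtimes \str\f$ of $\Gamma$ has generators $\f$ and
$\tau_b$ $(b \in \cB)$, and defining relations
$$
\f^2=1, \qquad (\tau_x\f)^2=1, \qquad \f\tau_b=\tau_b\f \quad (b \ne x).
$$
Replacing the generator $\tau_x$ by the involution $\iota=\tau_x\f$, we
obtain
$$
E=\str\iota * P, \qquad \text{where } P=\str\f \times \{\tau_m : m \in M\}.
$$
Hence every involution of $E$ is conjugate in $E$ to $\iota$ or to $\f$, and
the centralizers of $\iota$ and $\f$ in $E$ are $\str\iota$ and $P$. By
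\eqref{Tau}, $\iota$ and its conjugates fix no nonidentity element of $F$.
This proves (i) for $\psi=\f$, and hence for every extremal $\psi$.

(ii) Clearly $\str f H \sle Z(f)$. Conversely, let $\widehat\s \in Z(f)$.
Part (i) applies to $\s\f\s\inv \in \inn F \f$. So, after multiplying $\s$
by an inner automorphism, we may assume that $\s$ commutes with $\f$. Then
$\s$ normalizes $E$ and $P$. The involution $\iota'=\s\iota\s\inv$ fixes no
nonidentity element, so $\iota'=\eta\iota\eta\inv$ for some $\eta \in E$.

We may multiply $\s$ on the left by any element of $P$, since this changes
$\widehat\s$ only by a power of $f$. We may also multiply $\eta$ on the right
by $\iota$. Thus we can arrange that
$$
\eta=\iota\rho_1 \cdots \iota\rho_k, \qquad
k \ge 0, \quad \rho_i \in P \setminus \{1\}.
$$
The normal form of $\iota'$ then has length $4k+1$, and it begins and ends
with $\iota$. Hence every element of $\str{P,\iota'}$ outside $P$ has length
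at least $4k+1$. But $\str{P,\iota'}=\s E\s\inv=E$ contains $\iota$, so $k=0$.
Therefore $\s$ commutes with both $\f$ and $\iota\f=\tau_x$. It preserves the
fixed subgroup $M$ of $\f$ and fixes $x$, that is, $\s \in \aut M$. Thus
$Z(f)=\str f H$.

Finally, let $V \sle \cB$ be a finite set containing $x$ and some $b \ne x$.
Suppose that $\s \in \str\f \times \aut M$ and $\tau_w\s \in \Gamma_{(V)}$.
As $x$ is not conjugate to $x\inv$, we have $\s(x)=x$ and $w \in \str x$.
Then $w\inv bw=\s(b) \in M$ forces $w=1$. So
$\widehat\s \in \widehat{\Gamma_{(V)}}$ if and only if
$\s \in \Gamma_{(V)}$. This shows that our map is injective and a
homeomorphism.
\end{proof}

\begin{Cor} \label{Center}
The center of $\out F$ is trivial.
\end{Cor}

\begin{proof}
It lies in the center of $Z(f) \cong \str f \times \aut M$, which is
$\str f$. And $f$ is not central, since it has conjugates in $H$.
\end{proof}

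We now recall the theorem of Dyer and Scott \cite[Theorem 3]{DSc} in the
case of order two (see also \cite[Theorem 2.1]{To:Towers}). For every
involution $\psi \in \Gamma$, the group $F$ has a {\it canonical basis}
$$
U \sqcup \{z,z' : z \in Z\} \sqcup T \sqcup \bigsqcup_{t \in T} Y_t
$$
such that the fixed subgroup of $\psi$ is $\str U$ and
$$
\psi(z)=z', \quad \psi(z')=z, \quad \psi(t)=t\inv, \quad \psi(y)=tyt\inv
\qquad (z \in Z,\ t \in T,\ y \in Y_t).
$$

Let $\cL$ be the family of all conjugacy classes $L$ of involutions of
$\out F$ such that $1 \in \overline L$. Every finite subset of $\cB$ is fixed
pointwise by an extremal involution, so $K \in \cL$.

\begin{Prop} \label{Closure}
Let $L \in \cL$. Then

{\rm (i)} $K \sle \overline L$;

{\rm (ii)} if $L \sle \overline K$, then $L=K$.

\noindent
Hence $K$ is the only member of $\cL$ lying in the closure of every member of
$\cL$, and every topological automorphism of $\out F$ preserves $K$.
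\end{Prop}

\begin{proof}
By \eqref{Two}, an automorphism which induces an involution of $\out F$ and
fixes two elements of a basis is itself an involution. Since
$1 \in \overline L$, it follows that for each $n \ge 2$ there is an involution
$\psi \in \Gamma$ with $\widehat\psi \in L$ which fixes $n$ elements of $\cB$.
Choose a canonical basis for $\psi$. These $n$ elements lie in $\str U$ and
are independent in $A$, so $|U| \ge n$.

(i) At least one of $T$ and $Z$ is nonempty. Take $v \in T$, or else
$v=z'z\inv$ with $z \in Z$. Then $\psi(v)=v\inv$, and $U \sqcup \{v\}$ is part
of a basis. Given an $n$-element set $V \sle \cB$ containing $x$, choose
$\alpha \in \Gamma$ with $\alpha(x)=v$ and
$\alpha(V \setminus \{x\}) \sle U$. Then $\alpha\inv\psi\alpha$ induces an
element of $L$ and agrees with $\f$ on $V$. As $n$ is arbitrary,
$f \in \overline L$, and so $K \sle \overline L$.

(ii) Fix one $\psi$ as above. Let $V$ be a finite subset of its canonical
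basis containing two elements of $U$. As $\widehat\psi \in \overline K$, some
$\psi' \in \Gamma$ with $\widehat{\psi'} \in K$ agrees with $\psi$ on $V$. By
the first sentence of the proof $\psi'$ is an involution, and by Lemma
\ref{Centralizer} (i) it is extremal. So $\psi$ agrees with an extremal
involution on every finite set.

An extremal involution acts trivially on $A/2A$, and the elements of $A$
which it inverts form a cyclic group. Therefore $Z$ is empty and $T$ consists
of a single element $t$. Suppose that $y \in Y_t$, and let $\psi'$ be an
extremal involution agreeing with $\psi$ on $t$ and $y$. Then
$\tau_t\inv\psi'$ is an involution fixing $y$. By Lemma \ref{Centralizer} (i),
$$
\tau_t\inv\psi'=\tau_w\psi'\tau_w\inv=\tau_{w\psi'(w)\inv}\,\psi'
$$
for some $w \in F$. But then the basis element $t=\psi'(w)w\inv$ has trivial
image in $A/2A$, which is impossible. Hence $Y_t$ is empty, $\psi$ is
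extremal, and $L=K$.
\end{proof}

\section{Automorphisms of $\out F$}

\begin{Prop} \label{Topological}
For a free group $F$ of any infinite rank, every topological automorphism
$\Delta$ of $\out F$ is inner.
\end{Prop}

\begin{proof}
We compose $\Delta$ with inner automorphisms until it becomes the identity.

\smallskip
I. {\it The centralizer.} By Proposition \ref{Closure} we may assume that
$\Delta(f)=f$, so that $\Delta$ preserves $Z(f)$. By Lemma \ref{Centralizer}
(ii) and Lemma \ref{Open} (ii), applied to $M$, the group $H$ is the least
open normal subgroup of $Z(f)$. Hence $\Delta(H)=H$. By Corollary \ref{AutF},
applied to $M$, the restriction of $\Delta$ to $H$ is conjugation by an
element of $H$. This element commutes with $f$, so we may assume that $\Delta$
fixes $Z(f)$ pointwise.

\smallskip
II. {\it A transposition.} Take $y \in \cB \setminus \{x\}$ and put
$N=\str{\cB \setminus \{x,y\}}$. We regard $\aut N$ as a subgroup of $\aut M$
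by letting it fix $y$. Let $p \in \out F$ be induced by the transposition
$(x\,y)$ of $\cB$. Then $g=pfp \in H$ is induced by the automorphism $\f_y$
which inverts $y$ and fixes the rest of $\cB$.

Put $c=p\inv\Delta(p)$. If both $h$ and $php\inv$ lie in $Z(f)$, then
$$
\Delta(p)h\Delta(p)\inv=\Delta(php\inv)=php\inv,
$$
so $c$ commutes with $h$. This applies to $f$, to $g$, and to every element of
the image of $\aut N$. By Lemma \ref{Centralizer} (ii) it follows that
$c \in \str f\,\widehat\s$, where $\s \in \aut M$ commutes with $\f_y$ and with
$\aut N$. The fixed subgroups of $\f_y$ and of $\aut N$ in $M$ are $N$ and
$\str y$, so $\s$ preserves both. Its restriction to $N$ is central in
$\aut N$, hence trivial. Thus $\s \in \str{\f_y}$, and
$$
\Delta(p) \in \{p,\ pf,\ pg,\ pfg\}.
$$
Now $\Delta(p)$ is an involution, whereas $(pf)^2=(pg)^2=fg \ne 1$. So
$\Delta(p)$ is either $p$ or $pfg=fpf$. In the second case we compose $\Delta$
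with conjugation by $f$, which is trivial on $Z(f)$. We may therefore assume
that $\Delta$ fixes $p$ as well.

\smallskip
III. {\it Finitary automorphisms.} The subgroup $\Sigma$ of $\Gamma$ generated
by $\aut M$ and $(x\,y)$ contains every transposition $(x\,b)$ of $\cB$. Let
$\delta$ be finitary. Choose a finite $W \sle \cB$ containing $x$ such that
$\delta$ preserves $\str W$ and fixes $\cB \setminus W$ pointwise. For
$b \in \cB \setminus W$ we have $(x\,b)\,\delta\,(x\,b) \in \aut M$, and so
$\delta \in \Sigma$.

By Lemma \ref{Open} (i), $\widehat\Sigma$ is dense in $\out F$. By I and II,
$\Delta$ fixes $\widehat\Sigma$ pointwise. Since $\Delta$ is continuous and
$\out F$ is Hausdorff, $\Delta$ is the identity.
\end{proof}

When $F$ has countably infinite rank, Bryant and Evans \cite{BrEv} proved the
{\it small index property}: a subgroup of $\Gamma$ of index less than
$2^{\aleph_0}$ contains $\Gamma_{(V)}$ for some finite $V \sle F$.

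\begin{Th}
If $F$ is a free group of countably infinite rank, then $\out F$ is complete.
\end{Th}

\begin{proof}
The center is trivial by Corollary \ref{Center}. Let $\Delta$ be an
automorphism of $\out F$ and let $V \sle F$ be finite. Since $F$ is countable,
$\Gamma_{(V)}$ has at most countable index in $\Gamma$. Hence so does the full
preimage in $\Gamma$ of $\Delta\inv(\widehat{\Gamma_{(V)}})$. By the small
index property this preimage is open, so $\Delta$ is continuous. The same
applies to $\Delta\inv$, and $\Delta$ is inner by Proposition
\ref{Topological}.
\end{proof}

\end{document}
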